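# Local laws of the $k$-th divisor: maximal density and modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda_k(d)$ be the density of the integers whose $k$-th smallest divisor is $d$, and put $K_j=k^{(\log_{j+2}k)/\log2}$. We prove that $\max_d\Lambda_k(d)=k^{O(1)}/(K_0\sqrt{K_1K_2})$, with explicit bounds for the exponent of $k$. This removes the gap of a factor $K_2^{3/2}$ between the bounds of La Bretèche and Tenenbaum for this problem of Erdős. We also find the order of the second term in the logarithm of a mode, and show that every mode is a primorial up to a factor $k^{O(1)}$.

**Résumé.** Nous déterminons, à un facteur $k^{O(1)}$ près, la densité maximale des entiers dont le $k$-ième diviseur est prescrit, et nous précisons la taille et la structure des valeurs modales.

*2020 Mathematics Subject Classification:* 11N25, 11N37.

## 1. Introduction and statement of results

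### 1.1. The problem and its history

Let $1=d_1(n)<d_2(n)<\dots<d_{\tau(n)}(n)$ be the divisors of $n$, and let $\log_j$ denote the $j$-fold iterated logarithm. The normal growth of this sequence is classical: $\log_2d_k(n)$ is usually close to $(\log k)/\log2$, see [7, ch. 1]. In 1979, Erdős [5] introduced the local laws
$$\Lambda_k(d):=\operatorname{dens}\{n\ge1:d_k(n)=d\}$$
and raised the problem of their maximum
$$\Lambda_k^*:=\max_{d\ge1}\Lambda_k(d).$$
He observed that the *modes*, the integers $d$ with $\Lambda_k(d)=\Lambda_k^*$, are far smaller than the normal value of $d_k(n)$.

The corresponding questions for the $k$-th prime factor are well understood. Erdős and Tenenbaum [6] evaluated its local laws, De Koninck and Tenenbaum [4] studied its distribution function, and Cambie [3] and Wang and Crapis [11] settled the question of unimodality. Divisors are harder, because $\Lambda_k(d)$ depends on the factorisation of $d$.

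Put
$$K_j:=k^{(\log_{j+2}k)/\log2}\qquad(j\ge0).$$
Each $K_j$ grows faster than every power of $k$. Erdős and Tenenbaum [6] proved that
$$\frac{k^{O(1)}}{K_0K_1}\le\Lambda_k^*\le\frac{k^{O(1)}K_1}{K_0},$$
and expected the modes to be $K_0^{1+o(1)}$. La Bretèche and Tenenbaum [2] refuted this expectation. In the form recorded in the survey [10], their result is
$$\frac{k^{O(1)}}{K_0\sqrt{K_1}\,K_2}\le\Lambda_k^*\le\frac{k^{O(1)}\sqrt{K_2}}{K_0\sqrt{K_1}},\qquad \Lambda_k(d)=\Lambda_k^*\ \Rightarrow\ d=K_0^{1/2+o(1)}.\tag{1.1}$$
To our knowledge these estimates have not been improved. They leave open the exponent of $K_2$, and also whether $K_3,K_4,\dots$ occur in $\Lambda_k^*$. We show that the exponent is $-\frac12$ and that no further $K_j$ occurs.

### 1.2. Notation

The letters $p,q$ are reserved for primes. We write $\omega(n)$ for the number of distinct prime factors of $n$, $P^+(n)$ for the largest of them (with $P^+(1)=1$), and $\tau(n,t)$ for the number of divisors of $n$ not exceeding $t$. The product of the first $j$ primes is $N_j$. Unless otherwise stated, asymptotic notation refers to $k\to\infty$. Set
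$$r:=\frac{\log k}{\log2},\qquad \ell:=\log r,\qquad L:=\log\ell,\qquad y:=\tfrac12r\ell,\qquad \delta:=1-\frac{1+\log\log2}{\log2}\approx0.08607.$$
Since $K_j=(\log_{j+1}k)^r$, we have
$$U_k:=\bigg(\frac{2^{3/2}e}{r\sqrt{\ell L}}\bigg)^{r}=\frac{k^{5/2-\delta+o(1)}}{K_0\sqrt{K_1K_2}}.\tag{1.2}$$

We measure the size of $d$ by the real number $v_k(d)$ defined by
$$\log d=\tfrac12r\Big(1+\frac{v_k(d)}L\Big)\log y.\tag{1.3}$$
Let $I(v):=v-1-\log v$ for $0<v<\infty$, and $I(v):=\infty$ for all other $v\in[-\infty,\infty]$. The equation $I(v)=\log4$ has two roots,
$$v_-\approx0.1018,\qquad v_+\approx3.6926.$$
Finally, let
$$\Lambda_k^+(d):=\sum_{\kappa\ge k}\Lambda_\kappa(d).$$
This is the density of the multiples of $d$ having at least $k$ divisors up to $d$. As $\Lambda_k(d)\le\Lambda_k^+(d)\le1/d$, both functions attain their maximum in $d$.

### 1.3. Main results

**Theorem 1.1.** *As $k\to\infty$,*
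$$\frac{k^{3/2-\delta+o(1)}}{K_0\sqrt{K_1K_2}}\le\Lambda_k^*\le\frac{k^{5/2-\delta+o(1)}}{K_0\sqrt{K_1K_2}}.\tag{1.4}$$
*Every mode $d$ satisfies $d=N_{\omega(d)}\,k^{O(1)}$ and*
$$\log d=\tfrac12\Big(1+\frac{\vartheta}{\log_3k}\Big)\log K_0\tag{1.5}$$
*with $v_-+o(1)\le\vartheta\le v_++o(1)$.*

For the cumulative law we obtain the exact constants.

**Theorem 1.2.** *As $k\to\infty$,*
$$\max_{d\ge1}\Lambda_k^+(d)=\frac{k^{5/2-\delta+o(1)}}{K_0\sqrt{K_1K_2}},$$
*and every $d$ attaining this maximum satisfies (1.5) with $\vartheta=1+o(1)$.*

*Remarks.* (i) By (1.5), the term $o(1)$ in (1.1) is positive for large $k$ and has exact order $1/\log_3k$.

(ii) We do not determine the exponent of $k$ in $\Lambda_k^*$ itself. Both exponents in (1.4) are exact for related questions. The upper one is exact for $\Lambda_k^+$, by Theorem 1.2. The lower one is exact for suitable primorials and almost all ranks, by Corollary 4.3.

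(iii) The factor $\sqrt{K_2}$ may be understood as follows. Take $n=dm$, where $d$ is a primorial with $\frac12(1+\eta)r$ prime factors and $m<d$ has $\frac12(1-\eta)r$ prime factors. Increasing $\eta$ costs a factor $\ell^{-\eta r/2}$. On the other hand, the condition $m<d$ essentially confines the prime factors of $m$ to a set with reciprocal sum of order $\eta$, which produces a factor $\eta^{r/2}$. The best choice is $\eta=1/L$.

(iv) That balanced factorisations $n=dm$ govern the problem was discovered in [2]. Our upper bound uses Rankin's method. For the lower bound, we claim no novelty for the idea of changing the rank of $d$ by adjoining primes. The point is to reach every prescribed rank while losing only a factor $k^{1+o(1)}$.

The proof has three parts. Section 2 bounds $\Lambda_k^+(d)$ uniformly in $d$. Section 3 shows how to give a divisor an exactly prescribed rank, and Section 4 deduces a lower bound at primorials. The estimates are combined in Section 5.

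## 2. A uniform upper bound

### 2.1. Preliminary estimates

Put $\Pi_d:=\prod_{p\le d}(1-1/p)$. If $P^+(n)\le d$, the integers whose largest divisor free of primes $>d$ equals $n$ have density $\Pi_d/n$. These densities sum to $1$, so
$$\Lambda_k(d)=\Pi_d\sum_{\substack{P^+(n)\le d,\ d\mid n\\ \tau(n,d)=k}}\frac1n.\tag{2.1}$$

The prime number theorem and partial summation give, as $x\to\infty$ and uniformly for $0<\sigma\le1$,
$$\sum_{p\le x}\log\frac xp\sim\frac x{\log x},\qquad \sum_{p>x}\frac1{p^{1+\sigma}}\le\{1+\sigma+o(1)\}\frac{x^{-\sigma}}{\sigma\log x}.\tag{2.2}$$
Note that $y/\log y\sim\frac12r$. If $j\sim\frac12r$, the $j$-th prime is asymptotic to $y$, and the first formula yields
$$\log N_j=j\log y-j+o(r).\tag{2.3}$$

Fix $\lambda>0$. Implied constants may depend on $\lambda$. Define $s,\sigma,\beta,z,\alpha$ by
$$s=\tfrac12\lambda L,\qquad y^\sigma=e^s,\qquad y^\beta=\ell/s,\qquad 2^z=\tfrac12rse^s,\qquad\alpha=2\sigma/z.$$
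For large $k$ these numbers are positive, and
$$2^z=r^{1+o(1)},\qquad \sigma,\beta\ll L/\ell,\qquad\alpha\asymp L/\ell^2.$$
Introduce the multiplicative function $g(n):=\big(\sum_{a\mid n}a^{-\alpha}\big)^z$ and the quantities
$$F_p:=\sup_{a\ge0}\ p^{a\beta}\max\Big(1,\frac{p^a}y\Big)^{1/10}\Big(1-\frac1p\Big)\sum_{b\ge a}\frac{g(p^b)}{p^b},$$
where $a,b$ are integers. Taking $a=0$ shows that $F_p\ge1$.

**Lemma 2.1.** *We have $\sum_p\log F_p\le r+o(r)$.*

*Proof.* For large $k$ and $b\ge a$, we have
$$p^{a\beta}\max(1,p^a/y)^{1/10}\le p^{b/8},\qquad g(p^b)\le(b+1)^z.$$
Hence $F_p\le\sum_{b\ge0}(b+1)^z2^{-7b/8}\le e^{O(z\log z)}$. The primes $p\le y_0:=r^{9/10}$ therefore contribute $O(y_0\ell L)=o(r)$.

For $p>y_0$, the terms with $b\ge2$ contribute to $F_p$ at most
$$\varepsilon_p:=\sum_{b\ge2}(b+1)^zp^{-7b/8}.$$
The ratio of consecutive terms is at most $(4/3)^zy_0^{-7/8}=o(1)$, so $\varepsilon_p\ll3^zp^{-7/4}$. Since $3^z\le r^{8/5}$, we get
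$$\sum_{p>y_0}\varepsilon_p\ll r^{8/5}y_0^{-3/4}=o(r).$$
Moreover $F_p\le\max(A_p,B_p)+\varepsilon_p$, where
$$A_p:=1+\frac{g(p)-1}p,\qquad B_p:=p^{\beta-1}\max\Big(1,\frac py\Big)^{1/10}g(p).$$
As $A_p\ge1$, it remains to bound $\sum_{p>y_0}\log\max(A_p,B_p)$.

Uniformly for $1\le x\le y^3$,
$$(1+x^{-\alpha})^z=2^zx^{-\sigma}\big\{\cosh(\tfrac12\alpha\log x)\big\}^z=\{1+o(1)\}2^zx^{-\sigma},\tag{2.4}$$
because $z(\alpha\log x)^2\ll s^2/z=o(1)$. Thus, for $p\le y^3$,
$$\frac{g(p)}p\sim\frac s\ell\Big(\frac yp\Big)^{1+\sigma},\qquad B_p\sim\Big(\frac yp\Big)^{1+\sigma-\beta}\max\Big(1,\frac py\Big)^{1/10}.\tag{2.5}$$

If $y_0<p\le y$, both $A_p$ and $B_p$ are at most $\{1+o(1)\}(y/p)^{1+\sigma}$. By (2.2), these primes contribute at most $\frac12r+o(r)$.

By (2.5), we have $B_p\le1+o(1)$ for $y<p\le2y$, and $B_p<1$ for $2y<p\le y^3$. For $p>y^3$ we have $B_p\le2^zp^{-7/8}<1$. The primes $p>y$ therefore contribute at most
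$$o(r)+\sum_{p>y}\frac{g(p)-1}p.$$
By (2.2) and (2.5), the part of this sum with $p\le y^3$ is at most
$$\{1+o(1)\}\frac{s}{\ell}\,\frac{y}{\sigma\log y}=\tfrac12r+o(r).$$

For the remaining part, put $x_0:=y^{-3\alpha}=e^{-6s/z}=1+o(1)$. Convexity of $x\mapsto(1+x)^z$ on $[0,x_0]$, together with (2.4), gives
$$g(p)-1\le\frac{p^{-\alpha}}{x_0}(1+x_0)^z\ll rse^{-2s}p^{-\alpha}\qquad(p>y^3).$$
Since $\sum_pp^{-1-\alpha}\le\log\zeta(1+\alpha)\ll L$, this part is $\ll rL^2\ell^{-\lambda}=o(r)$. ∎

### 2.2. Upper bound for $\Lambda_k^+(d)$

Define
$$E(d):=\prod_{p^a\|d}\max(1,p^a/y).$$

**Proposition 2.2.** *For fixed $\lambda>0$ and all $d\ge1$,*
$$\log\frac{\Lambda_k^+(d)E(d)^{1/10}}{U_k}\le\tfrac12r\Big(\{\lambda-1+o(1)\}v_k(d)-\log\lambda+o(1)\Big),$$
*where the terms $o(1)$ do not depend on $d$, and $\log0=-\infty$.*

*Proof.* We have $\tau(n,d)\le\sum_{a\mid n}(d/a)^\alpha$. Hence $\tau(n,d)\ge k$ implies $1\le k^{-z}d^{2\sigma}g(n)$. Sum (2.1) over the ranks $\ge k$, insert this inequality, and expand as an Euler product. Writing $d=\prod_pp^{a_p}$, we obtain
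$$\Lambda_k^+(d)\le k^{-z}d^{2\sigma}\prod_{p\le d}\bigg\{\Big(1-\frac1p\Big)\sum_{b\ge a_p}\frac{g(p^b)}{p^b}\bigg\}\le\frac{k^{-z}d^{2\sigma-\beta}}{E(d)^{1/10}}\prod_pF_p.$$
Put $v=v_k(d)$. By Lemma 2.1 and (1.3), the logarithm of $\Lambda_k^+(d)E(d)^{1/10}$ is at most
$$\begin{aligned}&-r\log(\tfrac12rs)-rs+\tfrac12r\Big(1+\frac vL\Big)(2s-L+\log s)+r+o(r)\\ &\qquad=r\big\{1-\log(\tfrac12r)-\tfrac12L-\tfrac12\log s\big\}+\tfrac12rv\Big(\lambda-1+\frac{\log s}L\Big)+o(r).\end{aligned}$$
The result follows, since $s=\frac12\lambda L$ and
$$\log U_k=r\big\{1-\log(\tfrac12r)-\tfrac12L-\tfrac12\log(\tfrac12L)\big\}.\tag{2.6}$$
∎

**Corollary 2.3.** *Let $k\to\infty$ along any sequence, and let $d=d(k)$ satisfy $v_k(d)\to v\in[-\infty,\infty]$. Then*
$$\limsup\frac1{\log k}\log\frac{\Lambda_k^+(d)E(d)^{1/10}}{U_k}\le-\frac{I(v)}{\log4}.\tag{2.7}$$
*In particular, uniformly for $d\ge1$,*
$$\Lambda_k^+(d)\le U_k\,E(d)^{-1/10}k^{o(1)}.\tag{2.8}$$

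*Proof.* Recall that $\frac12r=(\log k)/\log4$. Apply Proposition 2.2 with $\lambda=1/v$ if $0<v<\infty$, and with $\lambda=\frac12$ if $v=\infty$. If $v\le0$, the proposition bounds the upper limit by $-(\log\lambda)/\log4$ for every $\lambda>1$. This proves (2.7). Since $I\ge0$ and $[-\infty,\infty]$ is compact, (2.8) follows. ∎

## 3. Prescribing the rank of a divisor

We need two lemmas. The first says that a short interval can contain only a small proportion of the divisors of $n$, provided those divisors have many small factors. It is in the spirit of Hildebrand's bounds [8] for friable integers in short intervals.

**Lemma 3.1.** *For $n\ge1$, $t\ge1$ and $V\ge2$,*
$$\sum_{\substack{a\mid n\\(1-1/V)t<a\le t}}\tau(a,V)\le\tau(n,t).$$

*Proof.* The left side counts pairs $(a,b)$ with $b\mid a$ and $b\le V$. Map such a pair to $a/b$, which is a divisor of $n$ not exceeding $t$. If $a/b=a'/b'$ with $b<b'$, then $a/a'=b/b'\le1-1/V$. This is impossible for $a,a'$ in the given interval, so the map is injective. ∎

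**Lemma 3.2.** *If $H$ is sufficiently large, $X\ge H^3$ and $\omega(n)\le H$, then*
$$\sum_{\substack{X<q\le X+X/H\\ q\nmid n}}\frac1q\ge\frac1{8H\log X}.$$

*Proof.* Ingham's theorem [9] gives $\pi(X+Z)-\pi(X)\sim Z/\log X$ as $X\to\infty$, uniformly for $X^{2/3}\le Z\le X$. The interval therefore contains at least $X/(2H\log X)$ primes. This number exceeds $2H$, so at least half of these primes do not divide $n$. Each is at most $2X$. ∎

From now on, put
$$R:=\lfloor r\rfloor,\qquad Y:=r^{1+L^{-1/4}},\qquad w:=\lfloor\ell\rfloor,\qquad V:=Y^w.$$
Thus $\log Y\sim\ell$ and $\log V\sim\ell^2$.

**Proposition 3.3.** *Let $n_0$ be squarefree, with $\omega(n_0)=R$ and $P^+(n_0)\le Y$. Let $d\mid n_0$ satisfy $d\ge2V^3\sqrt{n_0}$, and let $\kappa$ be an integer in $[k,2k]$. Let $\mathcal Q$ be the set of squarefree integers $Q$ with all prime factors in $(Y,d]$ and $\tau(n_0Q,d)=\kappa$. Then, uniformly in $n_0,d,\kappa$,*
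$$\sum_{Q\in\mathcal Q}\frac1Q\ge k^{-1+o(1)}.$$

*Proof.* We have $\sqrt{R!}\le d\le Y^R$, so $r\ell\ll\log d\le r^2$. Define the *deficit* of an integer $n$ by
$$D(n):=\kappa-\tau(n,d).$$
Since $\tau(n_0)=2^R\le k$, we have $0\le D(n_0)\le2k$. For a prime $q\nmid n$,
$$D(nq)=D(n)-\tau(n,d/q).\tag{3.1}$$
Starting from $n=n_0$, we adjoin primes until the deficit is zero. Put
$$D_0:=e^{3r/\ell},\qquad\rho:=\Big\lfloor\frac r{\ell^2}\Big\rfloor,\qquad G:=\binom\rho w,\qquad J:=\Big\lceil\frac{\log(2k)}{\log(G/2)}\Big\rceil+8.$$
As $(\rho/w)^w\le G\le\rho^w$, we have $\log G\sim\ell^2$ and $J\sim(\log k)/\ell^2$.

*Reducing a large deficit.* Suppose that $n$ has been obtained by adjoining fewer than $J$ distinct primes to $n_0$, and that $D:=D(n)>D_0$. With the convention $d_D(n)=\infty$ if $D>\tau(n)$, set
$$t:=\min\{d_D(n),\,d/V^3\},\qquad X:=d/t.$$
Then $V^3\le X\le d/2$. Adjoin any prime $q\nmid n$ from $(X,X+X/V]$. Such a prime lies in $(Y,d]$. Since $\omega(n)\le R+J\le V$, Lemma 3.2 shows that the available primes have reciprocal sum at least $1/(8Vr^2)$.

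For each of them,
$$(1-1/V)t<d/q<t.$$
Hence $\tau(n,d/q)\le\tau(n,t)\le D$, and the new deficit is non-negative. There are two cases.

(a) Suppose $t=d/V^3$. Then $d/q>\sqrt{n_0}$, so the deficit decreases by at least $\tau(n_0,\sqrt{n_0})\ge2^{R-1}>k/4$. This can happen at most eight times.

(b) Suppose $t=d_D(n)<d/V^3$. Then $\tau(n,t)=D$. By (3.1), $D(nq)$ is at most the number of divisors $a$ of $n$ in $((1-1/V)t,t]$.

If $a$ is divisible by at least $\rho$ prime factors of $n_0$, then $\tau(a,V)\ge G$, since a product of $w$ of them is at most $V$. By Lemma 3.1, the interval contains at most $D/G$ such divisors. The number of all other divisors of $n$ is at most
$$2^J\sum_{i<\rho}\binom Ri\le2^JR^\rho\le e^{2r/\ell}\le D/G.$$
Therefore $D(nq)\le2D/G$.

If $J$ steps are performed, at least $J-8$ are of type (b), and the deficit is then at most $2k(2/G)^{J-8}\le1$. Whatever primes are chosen, we thus reach an integer $n$ with $0\le D(n)\le D_0$ in at most $J$ steps.

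*Cancelling a small deficit.* If $D:=D(n)=0$, we stop. Otherwise, put
$$u:=\Big\lceil\frac{4r}{\ell L}\Big\rceil,\qquad H:=Y^u=k^{o(1)}.$$
Since $R/u\ge\ell$ for large $k$,
$$\tau(n,H)\ge\binom Ru\ge\ell^u\ge e^{4r/\ell}\ge D+1.$$
So $t:=d_{D+1}(n)$ satisfies $2\le t\le H$, and $X:=d/t$ satisfies $H^3\le X\le d/2$.

Adjoin any prime $q\nmid n$ from $(X,X+X/H]$. Then $q\in(Y,d]$ and $t-1\le d/q<t$. As divisors are integers, this gives $\tau(n,d/q)=D$, and so $D(nq)=0$. By Lemma 3.2, the available primes have reciprocal sum at least $1/(8Hr^2)$.

*Conclusion.* Each complete sequence $q_1,\dots,q_i$ of choices has product in $\mathcal Q$. Summing over the last choice first, then over the preceding one, and so on, we obtain
$$\sum\frac1{q_1\cdots q_i}\ge\frac1{(8Vr^2)^J\,8Hr^2}=k^{-1+o(1)},$$
because $J\log(8Vr^2)\sim\log k$. A given $Q$ arises from at most $(J+1)!=e^{O(r/\ell)}=k^{o(1)}$ sequences. ∎

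## 4. The local laws at primorials

Throughout this section $v>0$ is fixed, and
$$j:=\Big\lfloor\tfrac12r\Big(1+\frac vL\Big)\Big\rfloor,\qquad h:=R-j,\qquad d:=N_j.\tag{4.1}$$

### 4.1. Counting the cofactors

Let $\mathcal M$ be the set of squarefree integers $m\le d/(4V^6)$ having exactly $h$ prime factors, all in $(y\ell,Y]$.

**Lemma 4.1.** *We have*
$$\sum_{m\in\mathcal M}\frac1{dm}\ge U_k\,k^{-I(v)/\log4+o(1)}.$$

*Proof.* Put
$$\mu:=\Big\lfloor\frac{2v\ell}L\Big(1-\frac1L\Big)\Big\rfloor,\qquad b:=\lfloor\sqrt L\rfloor.$$
Divide $\{1,\dots,h\}$ into $\lfloor h/b\rfloor$ blocks of size $b$ and a remainder. Consider the sequences $(i_1,\dots,i_h)$ of non-negative integers which vanish on the remainder and have sum at most $b\mu$ on each block. Since $b\to\infty$, Stirling's formula shows that their number is
$$\binom{b\mu+b}b^{\lfloor h/b\rfloor}\ge\Big(\frac{(b\mu)^b}{b!}\Big)^{\lfloor h/b\rfloor}=(e\mu)^he^{o(r)}.\tag{4.2}$$

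For such a sequence, choose distinct primes $q_\nu\in(y\ell e^{i_\nu},y\ell e^{i_\nu+1}]$ for $1\le\nu\le h$, and let $m$ be their product. We check that $m\in\mathcal M$. First, $i_\nu\le b\mu\ll\ell/\sqrt L$, so $q_\nu\le Y$ for large $k$. Next, since $h\le\frac12r$,
$$\log m-h\log y\le h(\mu+L+1)\le\frac{vr\ell}L-\frac{vr\ell}{L^2}+O(rL).$$
On the other hand, $j-h=vr/L+O(1)$, so (2.3) gives
$$\log d-h\log y=\frac{vr\ell}L+O(r).$$
Both $rL$ and $\log V$ are $o(r\ell/L^2)$. Hence $m\le d/(4V^6)$ for large $k$.

By the prime number theorem, the primes in each of the above intervals have reciprocal sum $\{1+o(1)\}/\ell$, uniformly. Excluding the primes already chosen removes at most $h/(y\ell)\ll1/\ell^2$ from this sum. Each $m$ arises from at most $h!$ tuples $(q_1,\dots,q_h)$. With (4.2), we obtain
$$\sum_{m\in\mathcal M}\frac1m\ge\frac1{h!}\Big(\frac{e\mu}\ell\Big)^he^{o(r)}=\Big(\frac{2ve^2}{hL}\Big)^he^{o(r)}.$$

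By (2.3), $\log d=j\log(\frac12r)+jL-j+o(r)$. We also have
$$j+h=r+O(1),\qquad jL=\tfrac12rL+\tfrac12rv+o(r),\qquad h=\tfrac12r+O(r/L).$$
Therefore
$$\log\sum_{m\in\mathcal M}\frac1{dm}\ge r\big\{\tfrac32-\log(\tfrac12r)-\tfrac12L-\tfrac12\log(\tfrac12L)-\tfrac12v+\tfrac12\log v+o(1)\big\}.$$
By (2.6), the right side equals $\log U_k-\frac12rI(v)+o(r)$. ∎

### 4.2. Estimates for $\Lambda_\kappa(N_j)$

**Theorem 4.2.** *Let $v>0$ be fixed and let $j$ be given by (4.1). Uniformly for integers $\kappa\in[k,2k]$,*
$$\Lambda_\kappa(N_j)\ge U_k\,k^{-1-I(v)/\log4+o(1)}.$$

*Proof.* Let $m\in\mathcal M$. Since $P^+(d)\sim y$, the integer $n_0:=dm$ is squarefree and has $R$ prime factors, all at most $Y$. The inequality $m\le d/(4V^6)$ is equivalent to $d\ge2V^3\sqrt{n_0}$. Thus Proposition 3.3 applies and provides a set $\mathcal Q_m$.

The integers $dmQ$, with $m\in\mathcal M$ and $Q\in\mathcal Q_m$, all occur in the sum (2.1) for $\Lambda_\kappa(d)$. They are distinct, because $dm$ is the part of $dmQ$ composed of primes $\le Y$. Hence
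$$\Lambda_\kappa(d)\ge\Pi_d\sum_{m\in\mathcal M}\frac1{dm}\sum_{Q\in\mathcal Q_m}\frac1Q.$$
Mertens' theorem gives $\Pi_d\gg1/\log d=k^{o(1)}$. Proposition 3.3 and Lemma 4.1 complete the proof. ∎

**Corollary 4.3.** *Under the same hypotheses,*
$$\Lambda_k^+(N_j)=U_k\,k^{-I(v)/\log4+o(1)}.\tag{4.3}$$
*Moreover, for all integers $\kappa\in[k,2k]$ with at most $k/\log k$ exceptions,*
$$\Lambda_\kappa(N_j)=\frac{k^{3/2-\delta-I(v)/\log4+o(1)}}{K_0\sqrt{K_1K_2}}.$$

*Proof.* Summing Theorem 4.2 over $\kappa$ gives the lower bound in (4.3). By (2.3), $v_k(N_j)\to v$, so (2.7) gives the upper bound.

At most $k/\log k$ integers $\kappa\ge k$ can satisfy $\Lambda_\kappa(N_j)>\Lambda_k^+(N_j)(\log k)/k$. For the other $\kappa\in[k,2k]$, the stated formula follows from (4.3), Theorem 4.2 and (1.2). ∎

## 5. Proof of Theorems 1.1 and 1.2

Theorem 4.2 with $v=1$, the bound (2.8), and (4.3) with $v=1$ give
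$$U_k\,k^{-1+o(1)}\le\Lambda_k^*\le\max_d\Lambda_k^+(d)=U_k\,k^{o(1)}.\tag{5.1}$$
By (1.2), this proves (1.4) and the first assertion of Theorem 1.2.

Now let $d=d(k)$ be a mode. Then $\Lambda_k^+(d)\ge U_k\,k^{-1+o(1)}$. By (2.7), every limit point $v\in[-\infty,\infty]$ of $v_k(d)$ satisfies $I(v)\le\log4$. Hence
$$v_-+o(1)\le v_k(d)\le v_++o(1).$$
Since $r\log y=\{1+O(L/\ell)\}\log K_0$ and $L\sim\log_3k$, the definition (1.3) yields (1.5) with $\vartheta=v_k(d)+o(1)$.

Next, (2.8) shows that $E(d)\le k^{10+o(1)}$. Therefore
$$N_{\omega(d)}\le d\le y^{\omega(d)}E(d)\le y^{\omega(d)}k^{O(1)}.$$
We know that $\log d\sim\frac12r\ell$, and $\log N_i\sim i\log i$ as $i\to\infty$. These inequalities thus force $\omega(d)\sim\frac12r$. By (2.3), $y^{\omega(d)}=N_{\omega(d)}k^{O(1)}$, and so $d=N_{\omega(d)}k^{O(1)}$. This completes the proof of Theorem 1.1.

Finally, suppose that $d=d(k)$ maximises $\Lambda_k^+(d)$. By (5.1) and (2.7), every limit point $v$ of $v_k(d)$ satisfies $I(v)\le0$, that is, $v=1$. As above, (1.5) holds with $\vartheta=1+o(1)$. This completes the proof of Theorem 1.2. ∎
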